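\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{statement}[theorem]{Statement}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathcal{R}}

\title{A short proof of Shkredov's theorem\\ on sets of large exponential sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center} Annotation. \end{center}

{\it\small
Shkredov refined Chang's theorem by showing that every nonzero large frequency of a set of density $\delta$ in $\Z/N\Z$ has $d$ linearly independent representations of length $O(\log(1/\delta))$ over one small set. We derive this result, with a better bound, from a single moment of a sum of random signs. We also shorten two of his constructions of sets of large exponential sums.}

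\section{Introduction.}

Write $\Z_N=\Z/N\Z$ and $e(x)=e^{2\pi i x/N}$. Logarithms are to base $2$, and a set is identified with its indicator function. The Fourier transform of $f:\Z_N\to\mathbb{C}$ is
$$
\widehat f(r)=\sum_{x\in\Z_N} f(x)e(-rx).
$$
For $A\subseteq\Z_N$ and $\alpha>0$, the set of large exponential sums of $A$ is
$$
\R_\alpha=\R_\alpha(A)=\{\,r\in\Z_N : |\widehat A(r)|\ge\alpha N\,\}.
$$
The basic structural fact about this set is due to M.-C. Chang \cite{Chang}.

\begin{theorem}[Chang]\label{t:chang}
If $|A|=\delta N$ and $0<\alpha\le\delta\le1$, then all elements of $\R_\alpha$ are combinations, with coefficients $-1,0,1$, of the elements of one set of size at most $2(\delta/\alpha)^2\log(1/\delta)$.
\end{theorem}

B. Green \cite{Green} showed that the order of this bound cannot be lowered. I.\,D. Shkredov \cite{Sh1} found that, for a somewhat larger spanning set, $O(\log(1/\delta))$ summands suffice however small $\alpha$ is. He then proved the following stronger result \cite[Theorem 1.5]{Sh2}.

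\begin{theorem}[Shkredov]\label{t:sh}
Suppose that $N$ is prime, $1\le d\le N$, $|A|=\delta N$ and $0<\alpha\le\delta\le2^{-8}$. Put $L=\log(1/\delta)$ and $\varphi=(\sqrt{73}-5)/2$. Then some set $\Lambda^*=\{\lambda_j^*\}\subseteq\Z_N$ with
\begin{equation}\label{f:old}
|\Lambda^*|\le\min\Big(\max\big(2^{30+8d/L}(\delta/\alpha)^2L,\;2^{(\log L)^2+3}\big),\;
2^{20+8d/L}(\delta/\alpha)^2L^{\varphi}\Big)
\end{equation}
has the following property. For each $r\in\R_\alpha\setminus\{0\}$ one can find an integer $d\times|\Lambda^*|$ matrix $(m_{ij})$ of rank $d$ satisfying
\begin{equation}\label{f:rep}
r=\sum_j m_{ij}\lambda_j^*\pmod N,\qquad \sum_j|m_{ij}|\le4L,\qquad i=1,\dots,d.
\end{equation}
\end{theorem}

The condition $d\le N$ is left implicit in \cite{Sh2}. It is forced, because the matrix has at most $N$ columns.

The original proof compares two estimates for the number $T_k(\Lambda)$ of solutions of $r_1+\dots+r_k=r_1'+\dots+r_k'$ in a set $\Lambda\subseteq\R_\alpha$ with few short relations. The lower estimate is the main theorem of \cite{Sh1}. The upper one takes several pages, since the solutions have to be sorted by the multiplicities of their summands. Later Shkredov \cite{Sh3} simplified the lower estimate and showed that in $\mathbb{F}_2^n$, for sets without short relations, the upper one is just a count of pairings. For general groups T. Bloom \cite[Lemma 3.2]{Bloom} gave a more economical treatment of the multiplicities. By entropy maximization, J. Lee \cite[Lemma 3.4]{Lee} obtained a spanning set of size $O((\delta/\alpha)^2L)$, but with representations of length $O((\delta/\alpha)L)$.

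In section \ref{s:proof} we prove the following theorem without using any earlier result.

\begin{theorem}\label{t:new}
Theorem \ref{t:sh} holds for all $0<\alpha\le\delta\le1/2$ with \eqref{f:old} replaced by
\begin{equation}\label{f:new}
|\Lambda^*|\le2(\delta/\alpha)^2\log(1/\delta)+d.
\end{equation}
The matrices have rank $d$ over $\Z_N$, and hence also over $\mathbb{Q}$.
\end{theorem}

This contains Theorem \ref{t:sh}. Indeed, $K=(\delta/\alpha)^2L$ is at least $L$, so
$$
2K+d\le 2K(1+d/L)\le2^{1+2d/L}K.
$$
As $L\ge1$ and $\varphi>1$, this is smaller than both entries of the minimum in \eqref{f:old}.

The idea is to round each cosine at random to $\pm1$. The square of a sign is $1$, so multiplicities disappear and the count of pairings from $\mathbb{F}_2^n$ works in $\Z_N$. The parameter $d$ then needs no further estimate: we add $d-1$ fixed relations to one representation.

The individual devices are known. The use of a maximal set without short relations, and of a moment of order about $\log(1/\delta)$, follows \cite{Chang,Sh1}. The count of pairings is the usual proof of Khintchine's inequality, and is used for large exponential sums in \cite{Sh3}. Rounding to signs is a standard form of the convexity argument behind Rudin's inequality; it appears, for instance, in G. Pisier's note \cite{Pisier}. G. Karagulyan \cite{Kar} proved a general comparison with random signs for bounded systems whose products, up to a given order, have mean zero. Our rounding step is a special case of that comparison. The contribution here is to observe that this step, together with the reduction to $d=1$, replaces all the counting and the lemmas of \cite[\S3]{Sh2}.

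Section \ref{s:examples} is a supplement, independent of section \ref{s:proof}. It gives short proofs for the two principal examples in $\Z_N$ from \cite{Sh2}.

\section{Proof of Theorem \ref{t:new}.}\label{s:proof}

\begin{definition}
A set $\Lambda\subseteq\Z_N$ belongs to the family $\mathbf{\Lambda}(k)$ if no sum $\pm\lambda_1\pm\dots\pm\lambda_l$ of $l$ distinct elements of $\Lambda$, $1\le l\le k$, equals zero.
\end{definition}

The notation is that of \cite{Sh3}.

\begin{statement}\label{st:key}
Suppose that $|A|=\delta N$, $0<\alpha\le\delta$, and $k$ is a positive integer. If $\Lambda\subseteq\R_\alpha$ belongs to $\mathbf{\Lambda}(2k)$, then
$$
|\Lambda|\le k\,\delta^{-1/k}(\delta/\alpha)^2.
$$
\end{statement}

\begin{proof}[\bf Proof of Statement \ref{st:key}]
Put $m=|\Lambda|$. For $\lambda\in\Lambda$ let $c_\lambda(x)=\cos(2\pi\lambda x/N+\theta_\lambda)$, with the phase chosen so that $\sum_{x\in A}c_\lambda(x)=|\widehat A(\lambda)|$. The average of $c_\lambda$ over $A$ is then at least $\alpha/\delta$.

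Pick $x\in\Z_N$ uniformly at random. Given $x$, pick independent signs $\xi_\lambda=\pm1$, taking $\xi_\lambda=1$ with probability $(1+c_\lambda(x))/2$. Thus $\E(\xi_\lambda\mid x)=c_\lambda(x)$. Let $S=\sum_{\lambda\in\Lambda}\xi_\lambda$. The event $x\in A$ has probability $\delta$, so Jensen's inequality gives
\begin{equation}\label{f:low}
\E S^{2k}\ge\delta\,\big(\E(S\mid x\in A)\big)^{2k}\ge\delta\,(m\alpha/\delta)^{2k}.
\end{equation}

If $J\subseteq\Lambda$ and $1\le|J|\le2k$, then
$$
\E\prod_{\lambda\in J}\xi_\lambda=\frac1N\sum_{x}\prod_{\lambda\in J}c_\lambda(x)=0,
$$
because the product of cosines is a combination of characters $e(rx)$ with $r=\sum_{\lambda\in J}\pm\lambda\ne0$. Now expand $S^{2k}$ and use $\xi_\lambda^2=1$. A term $\xi_{\lambda_1}\cdots\xi_{\lambda_{2k}}$ has expectation $1$ if its indices split into $k$ pairs of equal elements, and expectation $0$ otherwise. The number of ways to pair $2k$ positions is $1\cdot3\cdots(2k-1)$, which is at most $k^k$ since the $k$ factors have average $k$. Therefore
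\begin{equation}\label{f:up}
\E S^{2k}\le k^km^k.
\end{equation}
Comparing \eqref{f:low} with \eqref{f:up} and taking $k$th roots, we get the statement.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:new}]
Take $k=\lfloor L\rfloor\ge1$, and let $\Lambda$ be a maximal subset of $\R_\alpha$ in the family $\mathbf{\Lambda}(2k)$. Since $2^t\le2t$ for $1\le t\le2$, we have $k\delta^{-1/k}=k2^{L/k}\le2L$. By Statement \ref{st:key}, the set
$$
\Lambda^*=\Lambda\cup\{1,2,\dots,d\}\subseteq\Z_N
$$
satisfies \eqref{f:new}. For a vector $v$ indexed by $\Lambda^*$ put $\sigma(v)=\sum_{\lambda}v_\lambda\lambda\in\Z_N$, and let $u_\lambda$ be the standard basis vectors.

Let $r\in\R_\alpha\setminus\{0\}$. Either $r\in\Lambda$, or by maximality $r$ occurs in a vanishing signed sum of at most $2k$ distinct elements of $\Lambda\cup\{r\}$. In both cases $r$ is a signed sum of at most $2k-1$ distinct elements of $\Lambda$. So $r=\sigma(v)$ for an integer vector $v$ of $\ell^1$-norm at most $2k-1$.

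The vectors $w_j=u_1+u_j-u_{j+1}$, $1\le j<d$, lie in the kernel of $\sigma$. They are linearly independent over the field $\Z_N$, since $u_{j+1}$ occurs in $w_j$ but in no earlier vector. The vector $v$ is outside their span, since $\sigma(v)\neq0$. Hence the matrix with rows
$$
v,\quad v+w_1,\quad\dots,\quad v+w_{d-1}
$$
has rank $d$. Each row represents $r$ and has $\ell^1$-norm at most $2k+2\le4L$, which is \eqref{f:rep}.
\end{proof}

\begin{note}
One does not have to leave $\R_\alpha$ to obtain rank $d$, provided that $\R_\alpha\setminus\Lambda$ has $d-1$ elements $\mu_1,\dots,\mu_{d-1}$. Adjoin these to $\Lambda$ instead of $1,\dots,d$, and let $w_j$ be the relation expressing $\mu_j$ through $\Lambda$. The $w_j$ are again independent, and the rows have $\ell^1$-norm at most $4k-1\le 4L$.
\end{note}

\begin{note}
Primality was used only to speak of rank over $\Z_N$. For composite $N$ the same matrix has rank $d$ over $\mathbb{Q}$. Indeed, the $w_j$ form a triangular system with diagonal entries $-1$. An integer vector in their rational span is therefore an integer combination of them, so it lies in the kernel of $\sigma$ and cannot be $v$.
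\end{note}

\section{Two examples of sets of large exponential sums.}\label{s:examples}

In this section we use one published result. It is a consequence of J. Spencer's discrepancy theorem \cite{Spencer}; see \cite{Green}. We state it in the form quoted in \cite{Sh2}.

\begin{lemma}\label{l:round}
For every $f:\Z_N\to[0,1]$ there is a set $A$ with $|A|=\lfloor\sum_xf(x)\rfloor$ and $|\widehat A(r)-\widehat f(r)|\le20\sqrt N$ for all $r\ne0$.
\end{lemma}

Call $\Lambda$ {\it $2$-dissociated} if it satisfies no nontrivial linear relation with coefficients in $\{0,\pm1,\pm2\}$. The first example is a converse to Chang's theorem.

\begin{theorem}\label{t:inverse}
Suppose that $\delta\le1/2$ and $40N^{-1/2}<\alpha\le\delta/32$. For every $2$-dissociated set $\Lambda$ with $|\Lambda|\le2^{-8}(\delta/\alpha)^2\log(1/\delta)$ there is a set $A$ of size $\lfloor\delta N\rfloor$ with $\R_\alpha(A)=\{0\}\sqcup\Lambda\sqcup-\Lambda$.
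\end{theorem}

This contains \cite[Theorem 2.8]{Sh2}. The numerical conditions there are stricter. The set $\Lambda$ there is split into blocks of size at most $2^{-10}(\delta/\alpha)^2$ and has no nontrivial relation of $\ell^1$-norm at most $(\delta/\alpha)^2$ on each block, so it is $2$-dissociated. We keep the product over blocks from \cite{Green,Sh2}. In place of their polynomials we use the imaginary Riesz product of R. Salem and A. Zygmund \cite{SZ}, whose coefficients are explicit.

\begin{proof}[\bf Proof of Theorem \ref{t:inverse}]
Put $p=\lfloor\log(1/\delta)\rfloor$ and $\eta=8\alpha/\delta\le1/4$. Since $|\Lambda|/p\le\eta^{-2}/2$, we can split $\Lambda$ into blocks $\Lambda_1,\dots,\Lambda_p$, possibly empty, of size at most $\eta^{-2}$. Define
$$
P_j(x)=\prod_{\lambda\in\Lambda_j}\Big(1+i\eta\cos\frac{2\pi\lambda x}{N}\Big),\qquad
f=\delta\prod_{j=1}^p\Big(1+\frac12\operatorname{Im}P_j\Big).
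$$
We have $|P_j|^2\le(1+\eta^2)^{1/\eta^2}<4$, so $0\le f\le\delta2^p\le1$. Multiplying out,
$$
f(x)=\delta\sum_{J\subseteq\Lambda}a_J\,(\eta/2)^{|J|}\prod_{\lambda\in J}\big(e(\lambda x)+e(-\lambda x)\big),
$$
where $a_\emptyset=1$, $a_{\{\lambda\}}=1/2$ and all $|a_J|\le1$. The $3^{|\Lambda|}$ frequencies in this expansion are distinct, because $\Lambda$ is $2$-dissociated. Thus $\widehat f(0)=\delta N$, $\widehat f(\pm\lambda)=2\alpha N$ for $\lambda\in\Lambda$, and $|\widehat f(r)|\le\delta(\eta/2)^2N\le\alpha N/2$ for all other $r$. As $20\sqrt N<\alpha N/2$, Lemma \ref{l:round} gives the required set.
\end{proof}

The second example concerns the sharpness of the lower estimate for $T_k$ from \cite{Sh1}.

\begin{theorem}\label{t:sharp}
Suppose that $0<32\delta^2\le\alpha\le\delta/4$, that $k$ is an integer with $2\le k\le\frac12\log(1/\delta)$, and that $N>(2\delta/\alpha^2)^{2k}$ is prime. Then there is a set $A$ with $\delta N\le|A|\le3\delta N$ for which
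$$
|\R_\alpha(A)|\ge\frac{\delta}{24\alpha^2},\qquad
T_h(\R_\alpha(A))\le\frac{2^{2h+4}\delta}{\alpha^{2h}}\quad(2\le h\le k).
$$
\end{theorem}

This contains \cite[Theorem 2.11]{Sh2}, where $N$ is required to be larger and the constants are $64$ and $2^{14h}$. As in that paper, we superpose about $\delta/\alpha$ generic dilates of one function. We take a Fej\'er kernel rather than an interval. Its Fourier transform is nonnegative, so $T_h$ is bounded by a moment.

\begin{proof}[\bf Proof of Theorem \ref{t:sharp}]
The hypotheses give $\alpha\le2^{-9}$. Put $n=\lfloor1/(2\alpha)\rfloor$, $t=\lceil3\delta n/2\rceil$ and $\mu=t/n$. Then
$$
2\alpha\le1/n\le3\alpha,\qquad 3\delta/2\le\mu\le5\delta/2,\qquad 2nt\le2\delta/\alpha^2 .
$$
Consider the linear forms $a_1X_{i_1}+\dots+a_{2k}X_{i_{2k}}$ on $\Z_N^t$ with $|a_j|<n$, repeated indices being allowed. There are at most $(2nt)^{2k}<N$ of them, and each nonzero form vanishes at a proportion $1/N$ of the points. Choose a point $(\lambda_1,\dots,\lambda_t)$ at which none of the nonzero forms vanishes. Let
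$$
F(x)=\Big|\frac1n\sum_{a=1}^ne(ax)\Big|^2=\sum_{|a|<n}\frac{n-|a|}{n^2}\,e(ax),\qquad
F_i(x)=F(\lambda_ix),\qquad f=\sum_{i=1}^tF_i .
$$
The residues $a\lambda_i$, $0<|a|<n$, are distinct and nonzero. So $\widehat f(a\lambda_i)=(n-|a|)N/n^2$ for these $a$, $\widehat f(0)=\mu N$, and $\widehat f$ vanishes elsewhere.

Write $\E$ for the average over $\Z_N$. Expanding into characters and using the choice of the $\lambda_i$, we see that $\E\prod_iF_i^{s_i}=\prod_i\E F^{s_i}$ for nonnegative integers $s_i$ with $\sum s_i\le2k$. Also $\E F^s\le1/n$ for $s\ge1$, as $0\le F\le1$. Group the terms of $f^{2h}$ by the number $l$ of distinct indices, and use $l^{2h}\le2^{2h(l-1)}\le\delta^{1-l}$. This gives
\begin{equation}\label{f:moment}
\E f^{2h}\le\sum_{l\ge1}\binom tl\frac{l^{2h}}{n^l}\le\delta\sum_{l\ge1}\frac{(\mu/\delta)^l}{l!}\le16\delta .
\end{equation}

The function $g=1-\prod_i(1-F_i)$ takes values in $[0,1]$. By Bonferroni's inequalities $0\le f-g\le\sum_{i<j}F_iF_j$, so $\E|f-g|\le\mu^2/2\le\alpha/4$. Apply Lemma \ref{l:round} to $g$. Since $N>(8/\alpha)^4$, we have $20\sqrt N\le\alpha N/4$, and the resulting set $A$ satisfies
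$$
|\widehat A(r)-\widehat f(r)|\le\alpha N/2\qquad\mbox{for all } r\in\Z_N .
$$
The case $r=0$ gives the bounds for $|A|$. If $0<|a|\le n/4$, then $\widehat f(a\lambda_i)\ge3\alpha N/2$. Hence $|\R_\alpha(A)|\ge2t\lfloor n/4\rfloor\ge\mu n^2/4\ge\delta/(24\alpha^2)$. Finally, $\widehat f\ge\alpha N/2$ on $\R_\alpha(A)$ and $\widehat f\ge0$ everywhere, so
$$
(\alpha/2)^{2h}\,T_h(\R_\alpha(A))\le\frac1{N^{2h}}\sum_{r_1+\dots+r_h=r_1'+\dots+r_h'}\ \prod_{j=1}^h\widehat f(r_j)\widehat f(r_j')=\E f^{2h}.
$$
Together with \eqref{f:moment}, this proves the theorem.
\end{proof}

\end{document}
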